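\documentclass[leqno]{article}
\usepackage[margin=100pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\setlist[enumerate,1]{label={(\roman*)}}

\newcommand{\Rep}{\mathtt{Rep}^\circ\,}
\newcommand{\Norm}{\mathtt{Norm}^\circ}
\newcommand{\UAut}{\underline{\mathrm{Aut}}^\otimes}
\newcommand{\UIsom}{\underline{\mathrm{Isom}}^\otimes}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\Lie}{Lie}
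\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\newcommand{\CA}{\mathcal A}
\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}
\newcommand{\CT}{\mathcal T}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\lo}{{\ell^\circ}}
\newcommand{\tl}{{\tilde\ell}}
\newcommand{\bl}{{\breve\ell}}
\newcommand{\blo}{{\breve\ell^\circ}}
\newcommand{\bG}{{\bar\Gamma}}
\let\phi\varphi

\begin{document}

\title{Normed Fiber Functors via Graded Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ziegler described the Bruhat-Tits building of an unramified reductive group as a set of norms on a fiber functor, and the associated group schemes as the tensor automorphism groups of these norms. We give a short proof. A Rees construction turns a norm into a graded fiber functor, and the smoothness and structure of its automorphism group then follow from one lifting lemma for graded algebras. We also obtain a necessary and sufficient condition for a norm to be splittable. This condition can fail, so Ziegler's general splitting theorem needs a correction. His description of the building holds as stated.
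\end{abstract}

\section{Introduction}

Let $G$ be a reductive group over a Henselian discretely valued field $\ell$ with ring of integers $\lo$ and residue field $\tl$. Bruhat and Tits \cite{BT1,BT2} attach two kinds of objects to $G$. One is the extended building $I(G)$, on which $G(\ell)$ acts. The other is, for each point of $I(G)$, a smooth affine model of $G$ over $\lo$ which realizes the stabilizer of that point.

For $\GL_n$ both can be written down by linear algebra. The points of the building are the norms on $\ell^n$, as in the work of Goldman and Iwahori \cite{GI}, and the model belonging to a norm is the automorphism group of its chain of balls.

Following Wilson \cite{Wi} and Cornut \cite{Co}, Ziegler \cite{Z} extended this to all unramified $G$ by replacing a single norm with a compatible system of norms on all representations. The core of \cite{Z} is a structure theorem for such systems. In this article we give a short proof of that theorem and of the resulting description of $I(G)$. Part of the theorem turns out to be false as stated, and our proof shows exactly when that part holds.

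\paragraph{Normed Fiber Functors}

Let $\CG$ be a smooth affine group scheme over $\lo$. A \emph{normed fiber functor} $\alpha$ is an exact tensor functor from the representations of $\CG$ to normed $\ell$-vector spaces, with norms taking values in a group $\Gamma\subset\BR^{>0}$. Its \emph{stabilizer} $\UAut(\alpha)$ is the group of compatible automorphisms of all the balls. It is \emph{splittable} if it comes from a system of lattices with a $\Gamma$-grading (Definition \ref{SplitDef}).

Dividing closed balls by open balls gives a fiber functor over $\tl$ which is graded by $\bG=\Gamma/|\ell^*|$. The automorphism group $H$ of the ungraded functor is a form of $\CG_\tl$, and the grading is a homomorphism $\zeta\colon D^\bG_\tl\to H$ from the diagonalizable group with character group $\bG$. We consider the following condition:
\begin{equation}\tag{T}\label{T}
\text{$\zeta$ factors through a split torus of $H$.}
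\end{equation}

\begin{theorem}[cf.\ Theorem \ref{Main} and Corollary \ref{RedSplit}]\label{Intro1}
Let $\alpha$ be a normed fiber functor.
\begin{enumerate}
\item The stabilizer $\UAut(\alpha)$ is a smooth affine group scheme over $\lo$.
\item The functor $\alpha$ is splittable if and only if \eqref{T} holds.
\item Condition \eqref{T} holds if $\CG_\tl$ is connected and $\tl$ is separably closed. It also holds if $\CG$ is reductive and the underlying fiber functor of $\alpha$ has an integral model, as the standard fiber functor does.
\end{enumerate}
\end{theorem}

The main theorem of \cite[\S3.7]{Z} has nine parts, and Theorem \ref{Main} is numbered in the same way. We prove parts (i), (ii), (iii), (v) and (ix) in their full generality, including the case where $\ell$ is not Henselian wherever \cite{Z} allows it. \emph{Parts (iv), (vi), (vii) and (viii) are false in the generality claimed in \cite{Z}}, and so is the assertion of \cite[Theorem 1.2(ii)]{Z} that every $\alpha$ is splittable. Subsection \ref{CounterSS} gives counterexamples. We prove these four parts under \eqref{T}, and we show that \eqref{T} is necessary for the conclusions of (iv), (vii) and (viii).

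\paragraph{The Tannakian formalism for $I(G)$}

The correction does not affect the application to buildings. Let $\CG$ be reductive with generic fiber $G$, and let $N^\otimes(\CG)$ be the set of norms on its standard fiber functor.

\begin{theorem}[Ziegler; cf.\ Theorem \ref{Building}]\label{Intro2}
There is a natural $G(\ell)$-equivariant bijection $c\colon N^\otimes(\CG)\to I(G)$, and $\UAut(\theta)$ is the Bruhat-Tits stabilizer group scheme of the point $c(\theta)$.
\end{theorem}

The proof in \cite{Z} passes to an extension field with value group $\Gamma$, over which norms become lattices. Smoothness over $\lo$ is then recovered from a study of the base change homomorphism, a dimension count, the construction of a splitting and a flatness argument. We adjoin the missing values formally instead. This produces a \emph{graded} ring $S$, and the grading retains what the base change forgets: $\UAut(\alpha)$ is the group of graded automorphisms of a fiber functor over $S$. Graded points of a smooth graded algebra lift along nilpotent ideals, because one can take the degree-preserving part of an arbitrary lift (Lemma \ref{Lift}). Applied to three kinds of ideals, this gives the smoothness of $\UAut(\alpha)$, the semidirect product decomposition of its special fiber, and the structure of the unipotent factor.

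No result of \cite{Z} is used. The outside inputs for Theorem \ref{Main} are the classical facts listed in Subsection \ref{FactsSS}. For Theorem \ref{Intro2} and the reductive case of Theorem \ref{Intro1}(iii) we also use the construction of $I(G)$ by Bruhat and Tits.

Several ideas are borrowed. The definitions, the homomorphism $\zeta$, the filtration of the special fiber and the use of Grothendieck's deformation theorem come from \cite{Z}. The inverse of $c$ was constructed by Cornut \cite[\S6.4]{Co}. Our Rees construction is an affine form, with real weights, of the dictionary between parabolic sheaves and root stacks \cite{BV}. Lemma \ref{Lift} is a graded form of the smoothness of fixed points under a linearly reductive group, which Edixhoven \cite{Ed} applied to Weil restrictions. Parahoric group schemes are realized as such fixed points in \cite{BS,DH}, and parahoric bundles on complex curves are treated by tensor functors in \cite{LS}. The closest precedent for our approach to splittings is Wedhorn's proof \cite{We} that filtered fiber functors split, which lifts torsors along Henselian pairs of quotient stacks.

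\paragraph{Structure of the paper}

Section \ref{NVS} gives the Rees construction for a normed vector space. In Section \ref{NFF} we prove the lifting lemma and apply it to stabilizers, to splittings and to the filtration of the special fiber. The results are assembled in Subsection \ref{MainSS} and followed by the counterexamples. Section \ref{BT} treats buildings.

\section{Normed Vector Spaces}\label{NVS}

\subsection{Norms}

Throughout, $\Gamma$ is a subgroup of $\BR^{>0}$ and $\ell$ is a field with a non-trivial discrete non-archimedean absolute value $|\cdot|\colon\ell\to\Gamma\cup\{0\}$. We assume $\ell$ to be Henselian only where we say so. We fix a uniformizer $\pi$ and write $[\gamma]$ for the class of $\gamma$ in $\bG=\Gamma/|\ell^*|$. The set
\[
I_\ell=\{\delta\in\Gamma\mid |\pi|<\delta\le 1\}
\]
is a set of representatives for $\bG$. The word \emph{graded} refers to $\bG$-gradings, and graded maps preserve degrees. We write $D^M$ for the diagonalizable group with character group $M$, so that $D^\bG$ is a closed subgroup of $D^\Gamma$.

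\begin{definition}
A \emph{norm} on a finite-dimensional $\ell$-vector space $V$ is a function $\alpha\colon V\to\Gamma\cup\{0\}$ for which there is a basis $(e_i)$ with $\alpha(e_i)\neq0$ and
\[
\alpha\Big(\sum_i y_ie_i\Big)=\max_i|y_i|\,\alpha(e_i)\qquad(y_i\in\ell).
\]
Such a basis is a \emph{splitting basis}. We write $V^{\le\gamma}$ and $V^{<\gamma}$ for the closed and open balls of radius $\gamma$, and $V^{\le\gamma}_R=V^{\le\gamma}\otimes_\lo R$ for an $\lo$-algebra $R$.
\end{definition}

Normed vector spaces and linear maps which do not increase norms form the $\lo$-linear tensor category $\Norm(\ell)$. If $(e_i)$ and $(f_j)$ are splitting bases of $V$ and $W$, then $(e_i\otimes f_j)$ is a splitting basis of $V\otimes W$, and the norms of the basis vectors multiply. A short sequence is \emph{exact} if it is exact on the closed balls of each radius. Equivalently, it is an exact sequence of vector spaces whose outer terms carry the subspace and quotient norms.

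\subsection{The Rees construction}

\begin{construction}
Let $E$ be the quotient of the group algebra $\bigoplus_{\gamma\in\Gamma}\ell z_\gamma$ of $\Gamma$ by the relation $z_{|\pi|}=\pi$. We grade $E$ by giving $z_\gamma$ the degree $[\gamma]^{-1}$. It has the $\ell$-basis $(z_\delta)_{\delta\in I_\ell}$ and contains the graded subring
\[
S=\sum_{\delta\le1}\lo z_\delta=\bigoplus_{\delta\in I_\ell}\lo z_\delta .
\]
For $\delta\le1$ let $J_{<\delta}\subset S$ be the ideal generated by the $z_{\delta'}$ with $\delta'<\delta$. Then $S/J_{<1}=\tl$. For an $\lo$-algebra $R$ we put
\[
S_R=S\otimes_\lo R=\bigoplus_{\delta\in I_\ell}Rz_\delta .
\]
If $R$ is an $\tl$-algebra, then $z_\delta=0$ in $S_R$ for $\delta\le|\pi|$. Hence $z_\delta$ is nilpotent in $S_R$ for every $\delta<1$, and $z_\delta S_R$ is the sum of the $Rz_{\delta'}$ with $\delta'\in I_\ell$ and $\delta'\le\delta$.

To $V\in\Norm(\ell)$ we associate the graded $S$-module
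\[
\Lambda(V)=\sum_{\gamma\in\Gamma}V^{\le\gamma}z_\gamma^{-1}\subset V\otimes_\ell E .
\]
\end{construction}

\begin{lemma}\label{Rees}
\begin{enumerate}
\item The part of $\Lambda(V)$ of degree $[\gamma]$ is $V^{\le\gamma}z_\gamma^{-1}\cong V^{\le\gamma}$. The identifications given by $\gamma$ and $|\pi|\gamma$ differ by multiplication by $\pi$. For $\delta\le1$, multiplication by $z_\delta$ is the inclusion $V^{\le\delta\gamma}\subset V^{\le\gamma}$.
\item The part of $\Lambda(V)\otimes_S\tl$ of degree $[\gamma]$ is $V^{\le\gamma}/V^{<\gamma}$.
\item If $(e_i)$ is a splitting basis, the elements $e_iz_{\alpha(e_i)}^{-1}$ form a homogeneous $S$-basis of $\Lambda(V)$.
\item The functor $\Lambda$ is an exact $\lo$-linear tensor functor.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from the identities $vz_\gamma^{-1}=(\pi v)z_{|\pi|\gamma}^{-1}$ and $z_\delta\cdot vz_{\delta\gamma}^{-1}=vz_\gamma^{-1}$. It implies (ii) and the exactness of $\Lambda$. Since $\Lambda(\ell)=S$, part (iii) follows from $V^{\le\gamma}=\bigoplus_i\ell^{\le\gamma/\alpha(e_i)}e_i$. By (iii), the multiplication map $\Lambda(V)\otimes_S\Lambda(W)\to\Lambda(V\otimes W)$ takes a basis to a basis.
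\end{proof}

\section{Normed Fiber Functors}\label{NFF}

\subsection{Facts about group schemes}\label{FactsSS}

We fix a subfield $k\subset\ell$ on which the absolute value is non-trivial, and a smooth affine group scheme $\CG$ over its ring of integers $k^\circ$. The main case is $k=\ell$; the extra freedom is convenient in Section \ref{BT}.

Let $\Rep\CG$ be the category of representations of $\CG$ on finite free $k^\circ$-modules and $\omega_\CG$ its forgetful functor. A \emph{fiber functor} over a $k^\circ$-algebra $B$ is an exact $k^\circ$-linear tensor functor from $\Rep\CG$ to finitely generated projective $B$-modules.

\begin{theorem}[Tannaka duality; {\cite[5.11]{Lu}, \cite[\S1.2]{We}}]\label{Tannaka}
We have $\UAut(\omega_\CG)=\CG$, and every fiber functor over $B$ is fpqc-locally isomorphic to $\omega_\CG\otimes B$. Consequently, for fiber functors $\mu,\mu'$ over $B$, the functor $\UIsom(\mu,\mu')$ is a smooth affine scheme surjecting onto $\Spec B$, and $\UAut(\mu)$ is a form of $\CG_B$.
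\end{theorem}

\begin{theorem}[Grothendieck]\label{Groth}
Let $\ell$ be Henselian, $\CH$ a smooth affine group scheme over $\lo$, and $M$ an abelian group. Every homomorphism $D^M_\tl\to\CH_\tl$ lifts to $\lo$. Two homomorphisms $D^M_\lo\to\CH$ whose special fibers are conjugate under $\CH(\tl)$ are conjugate under $\CH(\lo)$.
\end{theorem}
\begin{proof}
As $\CH$ is of finite type, the given homomorphisms factor through $D^{M'}$ for a finitely generated subgroup $M'\subset M$. The functor of homomorphisms $D^{M'}\to\CH$ and the transporter between two of them are smooth $\lo$-schemes \cite[XI.4.2, XI.5.2]{SGA3}. So their $\tl$-points lift, by Hensel's lemma.
\end{proof}

We also use the following facts about a smooth connected affine group $H$ over a field $K$.
\begin{itemize}
\item Its maximal split tori are conjugate under $H(K)$ \cite[C.2.3]{CGP}, and it has a torus which is maximal over $\bar K$ \cite[18.2]{Bo}.
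\item Centralizers of diagonalizable subgroups are smooth \cite[A.8.10]{CGP}.
\item Over $\bar K$, each semisimple element lies in a maximal torus \cite[11.10]{Bo}, and the centralizer of a maximal torus $T$ is the product of $T$ with a unipotent group \cite[12.1]{Bo}.
\end{itemize}
The last fact implies:
\begin{equation}\label{Central}
\text{A central diagonalizable subgroup of $H$ lies in every maximal torus.}
\end{equation}
Note also that the image of a homomorphism $D^\Gamma_K\to H$ is a split torus, since $\Gamma$ is torsion-free.

The next lemma is due to Conrad for reductive groups \cite[Lemma 7.1]{MT}. The argument is that of \cite[\S3.1]{Z}.

\begin{lemma}\label{Torus}
If $H$ is a smooth connected affine group over a field $K$, then every homomorphism $\zeta\colon D^\bG_K\to H$ factors through a torus of $H$.
\end{lemma}
\begin{proof}
First let $K$ be algebraically closed. The character group of the image of $\zeta$ is a finitely generated subgroup of $\bG\subset\BR/\BZ$, so its torsion is cyclic. Hence the image is $D^0\times\langle s\rangle$ with $D^0$ connected and $s$ semisimple. As $s$ lies in a torus, it is a central element of $Z=\Cent_H(s)^\circ$. As $D^0$ is connected, it is a central subgroup of $\Cent_Z(D^0)^\circ$. By \eqref{Central} it lies in a torus of this group, and hence in a maximal torus of $Z$. That torus contains $s$, again by \eqref{Central}.

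For general $K$, this shows that the image of $\zeta$ lies in $\Cent_H(\zeta)^\circ$, where it is central. By \eqref{Central} it lies in any torus of this group which is maximal over $\bar K$.
\end{proof}

\subsection{Graded fiber functors}

The following lemma is the main tool of this article.

\begin{lemma}\label{Lift}
Let $B$ be a graded ring, and let $C$ and $B'$ be graded $B$-algebras with $C$ smooth over $B$. Let $J\subset B'$ be a homogeneous ideal generated by nilpotent elements. Then every graded $B$-algebra homomorphism $\phi\colon C\to B'/J$ lifts to a graded $B$-algebra homomorphism $C\to B'$.
\end{lemma}
\begin{proof}
First let $J^2=0$. By smoothness $\phi$ has a lift $\psi$, which need not be graded. For $c\in C$ homogeneous of degree $w$, write $\psi(c)=\psi_0(c)+e(c)$, where $\psi_0(c)$ is the component of degree $w$. Since $\phi$ is graded, $e(c)\in J$. So $\psi_0$ extends to a graded $B$-linear lift of $\phi$ with $\psi_0(1)=1$. For $c'$ homogeneous of degree $w'$ we have
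\[
\psi(cc')=\psi_0(c)\psi_0(c')+\psi_0(c)e(c')+e(c)\psi_0(c').
\]
The last two terms have no component of degree $ww'$. Hence $\psi_0$ is multiplicative.

The case of a nilpotent ideal follows by induction. In general, since $C$ is finitely presented, we can write $C=B[x_1,\dots,x_n]/(f_1,\dots,f_r)$ with all $x_i$ and $f_j$ homogeneous. Lift each $\phi(x_i)$ to an element $b_i\in B'$ of the same degree as $x_i$. The elements $f_j(b_1,\dots,b_n)$ generate a nilpotent homogeneous ideal $J'\subset J$. So $\phi$ lifts to $B'/J'$, and from there to $B'$.
\end{proof}

Let $B$ be a graded $k^\circ$-algebra. We call a fiber functor $\mu$ over $B$ \emph{graded} if each $\mu(X)$ is a graded module with a homogeneous basis, and the maps $\mu(f)$ and the tensor constraints are graded.

\begin{lemma}\label{Isom}
Let $\mu,\mu'$ be graded fiber functors over $B$, and let $B'$ be a graded $B$-algebra.
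\begin{enumerate}
\item The coordinate ring $C$ of $\UIsom(\mu,\mu')$ is a smooth graded $B$-algebra. A tensor isomorphism $\mu_{B'}\to\mu'_{B'}$ is graded if and only if the corresponding homomorphism $C\to B'$ is graded.
\item If $J\subset B'$ is a homogeneous ideal generated by nilpotent elements, then every graded tensor isomorphism over $B'/J$ lifts to one over $B'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose homogeneous bases $(e_j)$ of $\mu(X)$ and $(e_i')$ of $\mu'(X)$ for each $X$. Every tensor morphism $\phi\colon\mu_{B'}\to\mu'_{B'}$ is invertible, since $\Rep\CG$ has duals. So $C$ is generated by the matrix coefficients $c_{X,ij}$ defined by $\phi_X(e_j)=\sum_ic_{X,ij}e_i'$, subject to the relations expressing naturality and compatibility with the tensor product and the unit. These relations are homogeneous if $c_{X,ij}$ is given the degree $\deg(e_j)/\deg(e_i')$. Moreover $\phi$ is graded exactly when its coefficients have these degrees. Smoothness is Theorem \ref{Tannaka}. This proves (i), and (ii) follows by Lemma \ref{Lift}.
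\end{proof}

\subsection{Stabilizer Groups}

\begin{definition}
A \emph{normed fiber functor} is an exact $k^\circ$-linear tensor functor $\alpha\colon\Rep\CG\to\Norm(\ell)$. We denote its underlying fiber functor over $\ell$ by $\omega$, and also call $\alpha$ a \emph{norm on} $\omega$.

For an $\lo$-algebra $R$, the group $\UAut(\alpha)(R)$ consists of the families of $R$-linear automorphisms $\phi_X^\gamma$ of the modules $\omega(X)^{\le\gamma}_R$, for $X\in\Rep\CG$ and $\gamma\in\Gamma$, which are compatible with the maps induced by
\begin{enumerate}[label=(\alph*)]
\item the morphisms $X\to Y$ in $\Rep\CG$,
\item the inclusions $\omega(X)^{\le\gamma}\subset\omega(X)^{\le\gamma'}$ for $\gamma\le\gamma'$,
\item the multiplications $y\colon\omega(X)^{\le\gamma}\to\omega(X)^{\le|y|\gamma}$ for $y\in\ell^*$,
\item the products $\omega(X)^{\le\gamma}\otimes\omega(Y)^{\le\gamma'}\to\omega(X\otimes Y)^{\le\gamma\gamma'}$.
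\end{enumerate}
\end{definition}

We fix a normed fiber functor $\alpha$ and write $\CA=\UAut(\alpha)$. Since $\omega(X)^{\le\gamma}_\ell=\omega(X)$, we have $\CA_\ell=\UAut(\omega)$.

\begin{construction}
By Lemma \ref{Rees}, the composite $\lambda=\Lambda\circ\alpha$ is a graded fiber functor over $S$. Its reduction $\bar\lambda=\lambda\otimes_S\tl$ is a graded fiber functor over $\tl$, with graded pieces
\[
\bar\lambda(X)_{[\gamma]}=\omega(X)^{\le\gamma}/\omega(X)^{<\gamma}.
\]
Let $H=\UAut(\bar\lambda)$, which is a form of $\CG_\tl$. Let $\zeta\colon D^\bG_\tl\to H$ be the homomorphism defining the grading. Its centralizer $L\subset H$ is the group of graded tensor automorphisms of $\bar\lambda$, and $\zeta$ maps to the center of $L$. Condition \eqref{T} refers to this $H$ and $\zeta$.
\end{construction}

\begin{lemma}\label{Dictionary}
The group $\CA(R)$ is the group of graded tensor automorphisms of $\lambda\otimes_SS_R$.
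\end{lemma}
\begin{proof}
By Lemma \ref{Rees}(i), condition (c) says that the $\phi_X^\gamma$ define a graded $R$-linear automorphism $\phi_X$ of $\lambda(X)\otimes_\lo R$. Condition (b) says that $\phi_X$ is $S$-linear. Conditions (a) and (d) say that the $\phi_X$ are natural and compatible with tensor products. On the unit object $\phi$ is then multiplication by a unit $u$ with $u^2=u$, so it is the identity.
\end{proof}

In particular, reduction modulo $J_{<1}$ gives a homomorphism
\[
\rho\colon\CA_\tl\to L,
\]
whose kernel we denote by $U$.

\begin{proposition}\label{Smooth}
The functor $\CA$ is a smooth affine group scheme over $\lo$.
\end{proposition}
\begin{proof}
Let $C$ be the coordinate ring of $\UAut(\lambda)$. By Lemmas \ref{Isom} and \ref{Dictionary}, the set $\CA(R)$ is the set of graded $S$-algebra homomorphisms $C\to S_R$. Write $C=S[x_1,\dots,x_n]/(f_1,\dots,f_r)$ with all $x_i$ and $f_j$ homogeneous. We take the $x_i$ among the coefficients $c_{X,pp}-1$ and $c_{X,pq}$ with $p\ne q$, so that they vanish at the identity. Let $\delta_i\in I_\ell$ be such that $x_i$ has the degree of $z_{\delta_i}$.

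Each graded piece of $S_R$ is free over $R$ on a single $z_\delta$. So a point $\phi\in\CA(R)$ is given by
\begin{equation}\label{Coord}
x_i\mapsto a_i(\phi)\,z_{\delta_i},\qquad a_i(\phi)\in R,
\end{equation}
and each $f_j$ imposes one polynomial equation over $\lo$ on the $a_i(\phi)$. Thus $\CA$ is a closed subscheme of $\mathbb A^n_\lo$.

If $\mathfrak a\subset R$ is an ideal of square zero, then $\CA(R)\to\CA(R/\mathfrak a)$ is surjective by Lemma \ref{Lift}, applied to $\mathfrak aS_R\subset S_R$. Hence $\CA$ is smooth.
\end{proof}

\subsection{Splittings}

\begin{definition}\label{SplitDef}
\begin{enumerate}
\item An \emph{integral model} of $\omega$ is a fiber functor $\mu$ over $\lo$ with an isomorphism $\mu_\ell\cong\omega$. Let $\|\cdot\|$ be the norm on $\omega(X)$ with unit ball $\mu(X)$ and values in $|\ell|$. A homomorphism $\chi\colon D^\Gamma_\lo\to\UAut(\mu)$ gives weight decompositions $\omega(X)=\bigoplus_{w\in\Gamma}\omega(X)^w$, and hence a norm on $\omega$:
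\[
\alpha_{\mu,\chi}\Big(\sum_wv_w\Big)=\max_w\,w\,\|v_w\|\qquad(v_w\in\omega(X)^w).
\]
We call $\alpha$ \emph{splittable} if $\alpha=\alpha_{\mu,\chi}$ for some $\mu$ and $\chi$.
\item Let $R$ be $\lo$ or $\tl$. A homomorphism $\chi$ from $D^\Gamma_R$ or $D^\bG_R$ to $\CA_R$ \emph{splits} $\alpha$ if all its weights on $\omega(X)^{\le\gamma}/\omega(X)^{<\gamma}$ have class $[\gamma]$, for all $X$ and $\gamma$. Equivalently, $\rho\circ\chi_\tl$ restricts to $\zeta$ on $D^\bG_\tl$.
\end{enumerate}
\end{definition}

The two notions are related as in \cite[\S3.4]{Z}:

\begin{lemma}\label{TwoNotions}
The functor $\alpha$ is splittable if and only if it is split by a homomorphism $\chi\colon D^\Gamma_\lo\to\CA$.
\end{lemma}
\begin{proof}
If $\alpha=\alpha_{\mu,\chi}$, then each ball is the direct sum of its intersections with the weight spaces, so $\chi$ defines a homomorphism to $\CA$. This splits $\alpha$, because non-zero vectors of weight $w$ have norm in $w|\ell^*|$.

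Conversely let $\chi\colon D^\Gamma_\lo\to\CA$ split $\alpha$, and let $V=\omega(X)$. The weight decomposition $V=\bigoplus V^w$ is compatible with all balls, so $\alpha(\sum v_w)=\max\alpha(v_w)$. A vector in $V^w$ of norm $\gamma\neq0$ has non-zero image of weight $w$ in $V^{\le\gamma}/V^{<\gamma}$, so $\gamma\in w|\ell^*|$. Put
\[
\mu(X)=\bigoplus_w\big(V^w\cap V^{\le w}\big).
\]
This lattice is an exact functor of $X$. A basis of weight vectors of $V$ is a basis of $\mu(X)$ if and only if it is a splitting basis in which the norm of each vector equals its weight. This property is preserved by tensor products. So $\mu$ is an integral model, and $\alpha=\alpha_{\mu,\chi}$.
\end{proof}

The next result is modeled on the description of the splittings of a filtered fiber functor in \cite[IV.2.2.1]{Sa}.

\begin{proposition}\label{Special}
There is a homomorphism $\chi\colon D^\bG_\tl\to\CA_\tl$ which splits $\alpha$, and any two are conjugate under $U(\tl)$. For each of them, $\rho$ maps $\Cent_{\CA_\tl}(\chi)$ isomorphically onto $L$.
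\end{proposition}
\begin{proof}
The ring $S_\tl$ is a local $\tl$-algebra. Its maximal ideal is generated by the nilpotent elements $z_\delta$ with $\delta<1$, and its part of degree $[1]$ is $\tl$. By Lemma \ref{Isom}(ii), the identity of $\bar\lambda$ lifts to a graded tensor isomorphism
\[
\sigma\colon\bar\lambda\otimes_\tl S_\tl\longrightarrow\lambda\otimes_SS_\tl .
\]
Any such lift gives a section $s_\sigma\colon L\to\CA_\tl$ of $\rho$, namely $g\mapsto\sigma(g\otimes1)\sigma^{-1}$. So $\chi_\sigma=s_\sigma\circ\zeta$ splits $\alpha$. For a second lift $\sigma'$, the element $\sigma'\sigma^{-1}\in U(\tl)$ conjugates $\chi_\sigma$ to $\chi_{\sigma'}$.

The group $s_\sigma(L)$ centralizes $\chi_\sigma$. Conversely, suppose $\phi\in\CA(R)$ centralizes $\chi_\sigma$. Then $\sigma^{-1}\phi\sigma$ preserves each weight space $\bar\lambda(X)_w\otimes_\tl S_R$. Being graded, it also preserves the part of degree $w$ of this space, which is $\bar\lambda(X)_w\otimes_\tl R$. Hence $\phi\in s_\sigma(L(R))$.

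It remains to show that every $\chi$ which splits $\alpha$ is some $\chi_\sigma$. Let $M=\lambda(X)\otimes_SS_\tl$, and let $M=\bigoplus_wM^w$ be its decomposition under $\chi$. Each $M^w$ is a graded $S_\tl$-module with reduction $\bar\lambda(X)_w$. For each $w$, lift a basis of $\bar\lambda(X)_w$ to the part $(M^w)_w$ of degree $w$. Since $M$ is finite free over the local ring $S_\tl$, these lifts together form a basis of $M$. So those of weight $w$ form an $S_\tl$-basis of $M^w$ and an $\tl$-basis of $(M^w)_w$. Thus the reduction map $(M^w)_w\to\bar\lambda(X)_w$ is bijective. The inverse bijections are natural in $X$ and compatible with tensor products. They define a lift $\sigma$ with $\chi=\chi_\sigma$.
\end{proof}

\subsection{The subgroups $U_{\le\delta}\subset\CA_\tl$}

\begin{definition}
Let $\delta\le1$ and let $R$ be an $\tl$-algebra. We let $U_{\le\delta}(R)$ consist of those $\phi\in\CA(R)$ for which $\phi_X^\gamma-1$ takes values in the image of $\omega(X)^{\le\delta\gamma}_R\to\omega(X)^{\le\gamma}_R$, for all $X$ and $\gamma$. We put $U_{<\delta}=\bigcup_{\delta'<\delta}U_{\le\delta'}$.
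\end{definition}

By Lemma \ref{Rees}(i), the condition says that $\phi\equiv1$ modulo $z_\delta$. By $S$-linearity it is equivalent to $(\phi-1)z_{\delta'}\lambda(X)_R\subset z_{\delta\delta'}\lambda(X)_R$ for all $\delta'\le1$, which is the condition used in \cite{Z}.

\begin{proposition}\label{Unipotent}
\begin{enumerate}
\item The $U_{\le\delta}$ and $U_{<\delta}$ are closed normal subgroup schemes of $\CA_\tl$, and only finitely many of them are distinct. We have $U_{<1}=U$, and $U_{\le\delta}=1$ for $\delta\le|\pi|$.
\item For $|\pi|<\delta<1$, the quotient $U_{\le\delta}/U_{<\delta}$ is the vector group associated to the weight space $\Lie(H)^{[\delta]}$ of $\zeta$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) We have $\phi\equiv1$ modulo $z_\delta$ if and only if all $x_i(\phi)$ lie in $z_\delta S_R$. So in the coordinates \eqref{Coord}, the group $U_{\le\delta}$ is defined by the vanishing of the $a_i$ with $\delta_i>\delta$. Therefore $U_{<\delta}$ is defined by the vanishing of the $a_i$ with $\delta_i\ge\delta$, and it is the kernel of reduction modulo $J_{<\delta}$. All the claims follow.

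(ii) Apply Lemma \ref{Isom}(ii) to the ideal $J_{<\delta}S_R$. It shows that $U_{\le\delta}(R)/U_{<\delta}(R)$ is the group of graded tensor automorphisms of $\lambda$ over $S_R/J_{<\delta}S_R$ which are trivial modulo $z_\delta$. In this ring the ideal generated by $z_\delta$ has square zero and is free of rank one over $S_R/J_{<1}S_R=R$. So the tensor automorphisms which are trivial modulo $z_\delta$ are the $1+z_\delta h$, where $h$ is a natural endomorphism of $\bar\lambda_R$ with
\[
h_{X\otimes Y}=h_X\otimes1+1\otimes h_Y .
\]
Such $h$ are the elements of $\Lie(H)\otimes R$, and composition corresponds to addition. Finally, $1+z_\delta h$ is graded if and only if $h$ has weight $[\delta]$. These identifications are functorial in $R$.
\end{proof}

\subsection{Main result}\label{MainSS}

A split closed subtorus $\CT\subset\CA$ is called \emph{residually maximal} if $\CT_\tl$ is a maximal split torus of $\CA_\tl$. The \emph{rank} of a group is the dimension of its geometric maximal tori.

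\begin{theorem}\label{Main}
Let $\alpha\colon\Rep\CG\to\Norm(\ell)$ be a normed fiber functor and $\CA=\UAut(\alpha)$.
\begin{enumerate}
\item The functor $\CA$ is a smooth affine group scheme over $\lo$.
\item For $\delta<1$, the quotient $U_{\le\delta}/U_{<\delta}$ is a vector group.
\item For $\delta<1$, the groups $U_{\le\delta}$ and $U_{<\delta}$ are split unipotent. So is $U_{<1}$.
\item Some homomorphism $D^\bG_\tl\to\CA_\tl$ splits $\alpha$. Some homomorphism $D^\Gamma_\tl\to\CA_\tl$ splits $\alpha$ if and only if \eqref{T} holds.
\item If $\chi\colon D^\bG_\tl\to\CA_\tl$ splits $\alpha$, then $\CA_\tl=U_{<1}\rtimes\Cent_{\CA_\tl}(\chi)$.
\item The rank of $\CA_\tl$ is that of $L$. It equals the rank of $\CG_\tl$ if \eqref{T} holds or if $\CG_\tl$ is connected.
\end{enumerate}
If $\ell$ is Henselian, then moreover:
\begin{enumerate}[resume]
\item Some homomorphism $D^\bG_\lo\to\CA$ splits $\alpha$. The functor $\alpha$ is splittable if and only if \eqref{T} holds.
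\item Let $\CT\subset\CA$ be a residually maximal split torus. At most one homomorphism $D^\bG_\lo\to\CT$ splits $\alpha$, and there is one if and only if \eqref{T} holds.
\item Any two homomorphisms $D^\bG_\lo\to\CA$ which split $\alpha$ are conjugate under $\CA(\lo)$.
\end{enumerate}
Condition \eqref{T} holds whenever $\CG_\tl$ is connected and $\tl$ is separably closed.
\end{theorem}

\begin{proof}
Part (i) is Proposition \ref{Smooth}. Parts (ii) and (iii) follow from Proposition \ref{Unipotent}. Part (v) and the first claim of (iv) follow from Proposition \ref{Special}, which also provides a section $s\colon L\to\CA_\tl$ of $\rho$.

(iv) Suppose $\zeta$ factors through a split torus $T\subset H$. Then $T\subset L$. The map $X^*(T)\to\bG$ given by $\zeta$ lifts to $\Gamma$, since $X^*(T)$ is free. So $\zeta$ extends to $\tilde\zeta\colon D^\Gamma_\tl\to T$, and $s\circ\tilde\zeta$ splits $\alpha$. Conversely, if $\chi\colon D^\Gamma_\tl\to\CA_\tl$ splits $\alpha$, then the image of $\rho\circ\chi$ is a split torus through which $\zeta$ factors.

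(vi) The first claim follows from (iii) and (v). Under either hypothesis $\zeta$ factors through a torus of $H$; for connected $\CG_\tl$ this is Lemma \ref{Torus}. A geometric maximal torus containing this torus lies in $L$. So $L$ has the same rank as $H$, which is a form of $\CG_\tl$. Lemma \ref{Torus} also gives the last sentence of the theorem, because tori over a separably closed field are split.

(vii), (ix) Whether a homomorphism splits $\alpha$ depends only on its special fiber, and $\CA$ is smooth. So Theorem \ref{Groth} reduces (vii) to (iv) and Lemma \ref{TwoNotions}, and it reduces (ix) to Proposition \ref{Special}.

(viii) Homomorphisms $D^\bG_\lo\to\CT$ correspond bijectively to their special fibers. Since $U$ is unipotent, $\rho$ restricts to a monomorphism on $\CT_\tl$. So the equation $\rho\circ\chi_\tl=\zeta$ has at most one solution, and a solution implies \eqref{T}. Conversely, under \eqref{T} the homomorphism $s\circ\zeta$ factors through a split torus of $\CA_\tl$. Some $\CA(\tl)$-conjugate of it therefore factors through $\CT_\tl$. This conjugate still splits $\alpha$, because $\zeta$ is central in $L$.
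\end{proof}

\subsection{Counterexamples}\label{CounterSS}

In \cite{Z}, the existence claims of (iv), (vii) and (viii) and the equality of ranks in (vi) are stated without condition \eqref{T} and without connectedness. We now show that they can fail. Let $k=\ell=\BQ_3$, $\pi=3$, $\Gamma=\BR^{>0}$ and $\ell'=\ell(\sqrt3)$.

\begin{construction}
Let $\epsilon\in\CG(\BZ_3)$ have order two. Each $X\in\Rep\CG$ is the direct sum of the eigenlattices $X_+$ and $X_-$ of $\epsilon$. With $v\mapsto\bar v$ denoting Galois conjugation, put
\[
\omega(X)=\{v\in X\otimes\ell'\mid\bar v=\epsilon v\}=(X_+\otimes\ell)\oplus(X_-\otimes\ell\sqrt3).
\]
Give this space the restriction of the norm on $X\otimes\ell'$ defined by the lattice $X\otimes\ell'^\circ$. A basis of $X_+$, together with $\sqrt3$ times a basis of $X_-$, is a splitting basis. So we obtain a normed fiber functor $\alpha$. For faithful $X$ it takes the value $|3|^{1/2}\notin|\ell|$.
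\end{construction}

\begin{example}
Suppose that $\epsilon$ is central and that $G=\CG_\ell$ contains no non-trivial split torus. Then $\UAut(\omega)\cong G$, so every homomorphism $D^\Gamma_\ell\to\UAut(\omega)$ is trivial. Hence every splittable norm on $\omega$ has values in $|\ell|$, and \emph{$\alpha$ is not splittable}. By Theorem \ref{Groth} the group $\CA_\tl$ has no non-trivial cocharacter either. So the trivial torus is residually maximal, and the claims of \cite{Z} in (iv) and (viii) fail as well. This applies with $\epsilon=-1$ to the following groups.
\begin{enumerate}[label=(\alph*)]
\item The group $\CG=\mu_2$.
\item The torus $\CG=\mathrm{SO}_2$ of the form $x^2+y^2$. Here $\CG$ is reductive with connected fibers.
\item The group $\CG$ of elements of reduced norm one in the maximal order of the quaternion division algebra over $\BQ_3$, which is smooth with connected fibers. Here $\omega$ is even isomorphic to the standard fiber functor. Indeed, let $d$ be a quaternion of reduced norm $3$. Then $g=d/\sqrt3\in G(\ell')$ satisfies $\bar g=\epsilon g$, so it maps $X\otimes\ell$ onto $\omega(X)$.
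\end{enumerate}
\end{example}

\begin{example}
Let $\CG=\mathrm O_2$ for the form $x^2+y^2$, and let $\epsilon=\mathrm{diag}(1,-1)$. The element $\sqrt3\,z_{|3|^{1/2}}^{-1}$ of $\ell'\otimes_\ell E$ has square $1$, and multiplying $X_-$ by it identifies $\bar\lambda$ with $\omega_\CG\otimes\tl$. So $H=\CG_\tl$, and $\zeta$ has image $\{1,\epsilon\}$. Then $L$ is finite. Thus $\CA_\tl$ has rank $0$, while $\CG_\tl$ has rank $1$.
\end{example}

\begin{remark}
The error behind (b) and (c) is a lemma in \cite[\S2.5]{Z}. It asserts that a splitting $D^\bG_\tl\to T$ with values in a torus $T$ factors through the maximal split subtorus of $T$. Since $\bG$ has torsion, this can fail, as $\mu_2\subset\mathrm{SO}_2$ shows. In addition, \cite[\S3.7]{Z} applies Lemma \ref{Torus} to groups which need not be connected.
\end{remark}

\section{Norms and Bruhat-Tits buildings}\label{BT}

Now let $\Gamma=\BR^{>0}$, let $\ell$ be Henselian, and let $\CG$ be a reductive group scheme over $\lo$ with connected fibers and generic fiber $G$. Let $\bl$ be the maximal unramified extension of $\ell$ and $\Sigma=\Gal(\bl/\ell)$.

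\subsection{The set $N^\otimes(\CG)$}

\begin{definition}
Let $N^\otimes(\CG)$ be the set of norms on the fiber functor $X\mapsto X\otimes\ell$ on $\Rep\CG$. Let $\breve N^\otimes(\CG)$ be the set of norms on the fiber functor $X\mapsto X\otimes\bl$ on the same category. The group $G(\ell)$ acts on the first set, and $G(\bl)$ and $\Sigma$ act on the second, by $(g\theta)(v)=\theta(g^{-1}v)$.
\end{definition}

A norm $\theta\in N^\otimes(\CG)$ extends to a norm $\breve\theta\in\breve N^\otimes(\CG)$ with the same splitting bases. This gives a $G(\ell)$-equivariant injection
\begin{equation}\label{BC}
N^\otimes(\CG)\hookrightarrow\breve N^\otimes(\CG)^\Sigma .
\end{equation}
The balls of $\breve\theta$ are obtained from those of $\theta$ by tensoring with $\blo$. Hence $\UAut(\theta)(\blo)$ is the stabilizer of $\breve\theta$ in $G(\bl)$.

For a homomorphism $\chi\colon D^\Gamma\to\CG$ over $\lo$ or $\blo$, let $\theta_\chi$ be the norm which Definition \ref{SplitDef}(i) associates to $\chi$ and the standard lattices. This is compatible with \eqref{BC}, and
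\begin{equation}\label{Conj}
h\theta_\chi=\theta_{h\chi h^{-1}}\qquad\text{for }h\in\CG(\blo).
\end{equation}

\subsection{The building of an unramified group}

We recall the construction of the extended building from \cite[\S7.4]{BT1} and \cite[\S\S4.2, 4.6, 5.1]{BT2}; see also \cite{Pr} and \cite[\S6.3]{Co}. We identify $\Gamma$ with $\BR$ by $-\log$, and we fix a hyperspecial point $x\in I(G)$ whose associated model is $\CG$.

Choose a maximal torus $\CT\subset\CG$, with generic fiber $T$. It splits over $\blo$. Put
\[
A=\Hom(D^\Gamma_\blo,\CT_\blo)=\Hom(X^*(T_\bl),\Gamma).
\]
The normalizer $N$ of $T_\bl$ in $G(\bl)$ is generated by $T(\bl)$ and $N\cap\CG(\blo)$. It acts on $A$: the elements of $N\cap\CG(\blo)$ act by conjugation, and $t\in T(\bl)$ acts by $(t\chi)(b)=|b(t)|^{-1}\chi(b)$. For each root $a$, let $u_a\colon\mathbb G_a\to\CG_\blo$ parametrize the root group. For $\chi\in A$, let $P_\chi$ be generated by the stabilizer of $\chi$ in $N$ and the $u_a(y)$ with $|y|\chi(a)\le1$. We use the following two facts.

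\begin{enumerate}[label=(B\arabic*)]
\item The building $I(G_\bl)$ is the quotient of $G(\bl)\times A$ in which $[g,\chi]=[g',\chi']$ if and only if there is $n\in N$ with $\chi'=n\chi$ and $g^{-1}g'n\in P_\chi$. The point $x$ is $[1,1]$, and $\Sigma$ acts on both coordinates. Any two points lie in a common apartment $[g,A]$.
\item We have $I(G)=I(G_\bl)^\Sigma$, and any two points of $I(G)$ lie in a common apartment. The apartments through $x$ correspond to the maximal split tori $\CT'\subset\CG$. The apartment of $\CT'$ consists of the points $x+\chi$ for $\chi\colon D^\Gamma_\lo\to\CT'$. Here $x+\chi=[h,h^{-1}\chi h]$ for any $h\in\CG(\blo)$ with $h^{-1}\CT'_\blo h\subset\CT_\blo$.
\end{enumerate}

\begin{proposition}\label{SplitCase}
The formula $\iota[g,\chi]=g\theta_\chi$ defines a bijection $\iota\colon I(G_\bl)\to\breve N^\otimes(\CG)$ which is equivariant for $G(\bl)$ and $\Sigma$.
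\end{proposition}
\begin{proof}
For $\chi\in A$, and for vectors $v_b$ of weight $b$ under $T_\bl$, we have
\[
\theta_\chi\Big(\sum_bv_b\Big)=\max_b\chi(b)\|v_b\| .
\]
Together with \eqref{Conj} this gives $n\theta_\chi=\theta_{n\chi}$ for $n\in N$. On a representation $X$ we can write $u_a(y)=\sum_{i\ge0}y^iE_i$, where $E_i$ preserves $X\otimes\blo$ and raises weights by $ia$. So if $|y|\chi(a)\le1$, then neither $u_a(y)$ nor its inverse $u_a(-y)$ increases $\theta_\chi$. Thus $P_\chi$ fixes $\theta_\chi$, and $\iota$ is well defined. Equivariance is clear from the formula.

The norm $\theta_\chi$ determines $\chi$ on the weights of a faithful representation, and these generate $X^*(T_\bl)$. So $\iota$ is injective on each apartment, and hence injective by (B1).

Let $\theta\in\breve N^\otimes(\CG)$. The residue field of $\bl$ is separably closed, so Theorem \ref{Main}, applied to the fields $\ell\subset\bl$, shows that $\theta$ is splittable. Let $\mu$ be the integral model in a splitting. The smooth surjective $\blo$-scheme $\UIsom(\omega_\CG\otimes\blo,\mu)$ has a section, which over $\bl$ is an element $g\in G(\bl)$. Then $\theta=g\theta_\chi$ for some $\chi\colon D^\Gamma_\blo\to\CG_\blo$. The image of the special fiber of $\chi$ is a split torus, so it can be conjugated into the special fiber of $\CT_\blo$. By Theorem \ref{Groth}, the homomorphism $\chi$ is then conjugate under $\CG(\blo)$ to an element of $A$. By \eqref{Conj}, the norm $\theta$ is in the image of $\iota$.
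\end{proof}

\begin{theorem}\label{Building}
\begin{enumerate}
\item Every element of $N^\otimes(\CG)$ is of the form $\theta_\chi$ for a maximal split torus $\CT'\subset\CG$ and a homomorphism $\chi\colon D^\Gamma_\lo\to\CT'$. There is a unique map $c\colon N^\otimes(\CG)\to I(G)$ with $c(\theta_\chi)=x+\chi$ for all such $\CT'$ and $\chi$. It is a $G(\ell)$-equivariant bijection.
\item For $\theta\in N^\otimes(\CG)$, the group scheme $\UAut(\theta)$ is the unique smooth affine model of $G$ whose group of $\blo$-points is the stabilizer of $c(\theta)$ in $G(\bl)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) By \eqref{BC}, Proposition \ref{SplitCase} and (B2), the formula $c(\theta)=\iota^{-1}(\breve\theta)$ defines a $G(\ell)$-equivariant injection $N^\otimes(\CG)\to I(G)$. By (B2) and \eqref{Conj} it sends $\theta_\chi$ to $x+\chi$. Every point of $I(G)$ lies in an apartment with $x$, so it is of the form $x+\chi$. Hence $c$ is bijective and every norm is some $\theta_\chi$. This also gives the uniqueness of $c$.

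(ii) By Proposition \ref{Smooth}, the group scheme $\UAut(\theta)$ is a smooth affine model of $G$. Its group of $\blo$-points is the stabilizer of $\breve\theta$, which by Proposition \ref{SplitCase} is the stabilizer of $c(\theta)$. A smooth affine model is determined by its $\blo$-points \cite[1.7.6]{BT2}.
\end{proof}

\begin{corollary}\label{RedSplit}
Let $\ell$ be Henselian, $\CG$ reductive over $\lo$, and $\Gamma\subset\BR^{>0}$ arbitrary. A normed fiber functor $\alpha\colon\Rep\CG\to\Norm(\ell)$ is splittable if and only if its underlying fiber functor has an integral model. In that case \eqref{T} holds, and so do all nine assertions of the main theorem of \cite{Z}.
\end{corollary}
\begin{proof}
The condition is necessary by definition. Conversely let $\mu$ be an integral model. Then $\CG'=\UAut(\mu)$ is reductive. Twisting by the bitorsor $\UIsom(\omega_\CG,\mu)$ gives an equivalence of exact tensor categories $\Rep\CG\cong\Rep\CG'$ under which $\mu$ becomes $\omega_{\CG'}$. So $\alpha$ is an element of $N^\otimes(\CG')$, and $\alpha=\theta_\chi$ for some $\chi$ by Theorem \ref{Building}. The weights of $\chi$ are values of $\alpha$, so they lie in $\Gamma$. Hence $\alpha$ is splittable, and the rest follows from Theorem \ref{Main}.
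\end{proof}

\end{document}
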